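\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[0]{label=\alph*)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ra}{\rightarrow}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}_{\ell}}
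\newcommand{\cyc}{\chi_{\mathrm{cyc}}}

\begin{document}
\title{Points of least degree on $X(M,N)$ without the CM hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourdon and Clark computed the least degree of a point on the modular curve $X(M,N)_{/\Q(\zeta_M)}$ having complex multiplication by a given order. We pass to the model of $X(M,N)$ over $\Q$ and, in infinitely many cases, remove the CM hypothesis. Let $M \mid N$ be powers of a prime $\ell \leq 11$. We show that every noncuspidal point of degree less than $cMN$ on $X(M,N)_{/\Q}$ is a CM point, where $c > 0$ is effective. For $M > 1/c$ this determines exactly the least degree of a noncuspidal point. We also show that the noncuspidal points of least degree are CM points on every quotient of $X(M,N)_{/\Q(\zeta_M)}$ by a group of diagonal automorphisms whose order exceeds a fixed constant.
\end{abstract}

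\maketitle
\tableofcontents

\section{Introduction}
\noindent
For positive integers $M \mid N$, let $X(M,N)_{/\Q}$ be the modular curve whose noncuspidal points classify triples $(E,P,C)$. Here $E$ is an elliptic curve, $P \in E$ has order $N$, and $C \subset E$ is a cyclic subgroup of order $M$ with $C \cap \langle P \rangle = 0$. Over $\Q(\zeta_M)$ the Weil pairing singles out a generator $Q$ of $C$, so $X(M,N)_{/\Q(\zeta_M)}$ classifies embeddings of $\Z/M\Z \times \Z/N\Z$ into an elliptic curve. The \textbf{degree} of a closed point is the degree of its residue field over $\Q$. A \textbf{CM point} is a noncuspidal point for which $E$ has complex multiplication, and every other noncuspidal point is a \textbf{non-CM point}.

Let $\OO$ be the order of conductor $\ff$ in an imaginary quadratic field $K$, and let $K(\ff)$ be its ring class field. Bourdon and Clark \cite[Thm. 1.1, Thm. 4.1]{BCII} give an explicit integer $T(\OO,M,N)$ whose multiples are precisely the degrees $[F:K(\ff)]$ of the fields over which some $\OO$-CM elliptic curve contains $\Z/M\Z \times \Z/N\Z$. They go on to compute the least degree of an $\OO$-CM point on $X(M,N)_{/\Q(\zeta_M)}$. The minimum over $\OO$ was studied by Clark-Genao-Pollack-Saia \cite{CGPS}, and the degrees of all CM points on these curves were found by Clark \cite{Clark} and Clark-Saia \cite{CS}.

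One motivation for this work, recorded in \cite[\S 1]{BCII} for $X_1(N)$, is Clark's expectation that at large level the noncuspidal points of least degree are CM points. The works just cited give no lower bound for non-CM points. For $N$ a power of a fixed prime $\ell$, non-CM points whose $j$-invariant has bounded degree are controlled by theorems of Manin \cite{Manin} and Cadoret-Tamagawa \cite{CT}. With no restriction on $j$, the best published lower bound known to us is Parent's \cite{Parent}, which is logarithmic in $N$. The least CM degree, on the other hand, grows linearly in $N$. Torsion subgroups have been completely classified in degrees up to $6$; see \cite{DN}, \cite{Najman5}, \cite{Najman6} for the latest cases.

Our main result gives the exact least degree, among all noncuspidal points, in five infinite families.

\begin{thm}
\label{MAIN}
Let $\ell \leq 11$ be a prime. There is an effectively computable $c > 0$ such that the following hold for all powers $M \mid N$ of $\ell$.
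\begin{enumerate}
\item Every noncuspidal closed point of $X(M,N)_{/\Q}$ of degree less than $cMN$ is a CM point.
\item Suppose $M > 1/c$. Then every noncuspidal closed point of least degree on $X(M,N)_{/\Q}$ is a CM point. The least degree, and the discriminants for which it is attained, are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\ell & 2 & 3 & 5 & 7 & 11 \\ \hline
\text{degree} & \varphi(N) & \varphi(N) & \varphi(N)/2 & \varphi(N)/3 & \varphi(N) \\
\text{discriminants} & -7 & -8,-11 & -4 & -3 & -7,-8,-19,-28,-43
\end{array}
\]
\end{enumerate}
\end{thm}
\noindent
Thus the non-CM points are separated from the least CM degree by a factor of order at least $M$. The CM input is the following version of the Bourdon-Clark theorem for the model over $\Q$, which holds at composite levels as well.

\begin{thm}
\label{CMTHM}
Let $\OO$ be an imaginary quadratic order of conductor $\ff$ and discriminant $\Delta$, and let $M \mid N$ with $N \geq 4$. Let $M'$ be the largest divisor of $M$ having no prime factor $\ell$ with $\left(\frac{\Delta}{\ell}\right) = 1$. Then $X(M,N)$ has an $\OO$-CM point over some degree $d$ extension of $K(\ff)$ iff $T(\OO,M',N) \mid d$.
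\end{thm}

We now return to $X(M,N)_{/\Q(\zeta_M)}$ and view it as the curve over $\Q$ classifying triples $(E,P,Q)$. The group
\[ \DD(M,N) \coloneqq \big( (\Z/N\Z)^{\times} \times (\Z/M\Z)^{\times} \big)/\{\pm 1\} \]
acts on it by rescaling $P$ and $Q$. The quotient is $X_0(MN)$, via the cyclic isogeny $E/\langle P \rangle \ra E \ra E/\langle Q \rangle$. For a subgroup $H \subset \DD(M,N)$, let $X_H(M,N)$ be the quotient by $H$. These curves include $X(M,N)_{/k}$ for each subfield $k \subset \Q(\zeta_M)$, the curves $X_0(M,N)$ of \cite{Clark}, and all curves between $X_1(N)$ and $X_0(N)$.

\begin{thm}
\label{QUOT}
Let $\ell \leq 11$ be a prime, and let $N_0 \in \Z^+$ be prime to $\ell$. There is a constant $C(\ell,N_0)$ with the following property. If $M \mid N = N_0\ell^b$ and $H \subset \DD(M,N)$ has order at least $C(\ell,N_0)$, then every noncuspidal closed point of least degree on $X_H(M,N)$ is a CM point.
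\end{thm}
\noindent
This follows from a result saying that a non-CM point can compete with the CM points only if nearly all of its degree is already present in the underlying isogeny.

\begin{thm}
\label{ISOG}
Let $\ell \leq 11$ be a prime, and let $B \geq 1$. There is $\delta > 0$ such that for all powers $M \mid N$ of $\ell$, every non-CM point of degree at most $BMN$ on $X(M,N)_{/\Q}$ maps to a point of degree at least $\delta MN$ on $X_0(MN)_{/\Q}$.
\end{thm}

At prime power level these results fall short of Clark's expectation in two ways. First, Theorem \ref{QUOT} excludes groups $H$ of bounded order. In particular, for $X_1(N)$ and $X(M,N)_{/\Q(\zeta_M)}$ themselves we do not determine the least degree. Second, we need $\ell \leq 11$. For the non-CM points this restriction enters only through the following theorem, so Theorems \ref{MAIN}a), \ref{QUOT} and \ref{ISOG} hold for any prime $\ell$ for which its conclusion does.

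\begin{thm}
\label{RANK}
Let $\ell \leq 11$ be a prime, and let $f$ be a weight $2$ newform on $\Gamma_0(\ell^n)$ with root number $+1$. Then the associated abelian variety $A_f$ has only finitely many $\Q$-rational points.
\end{thm}

We prove Theorem \ref{RANK} in \S 3 by combining a descent, in the tradition of Mazur \cite{Mazur}, with a parity argument. In \S 4 we turn it into an identity of divisors. The device used there is to kill the Mordell-Weil group by a correspondence of small degree and then invoke gonality. It is Derickx's ``global method'' \cite[Prop. 4.3]{DN}; the new feature is that our correspondence has degree independent of the level. The identity leaves open the possibility that the isogeny is reversed by a Galois automorphism, as happens for normalizers of nonsplit Cartan subgroups. We treat this case in \S 5. The CM points are handled in \S 6, and the proofs are completed in \S 7.

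\section{Background}
\noindent
For a number field $F$, we write $\g_F$ for its absolute Galois group. We fix a prime $\ell$, let $\cyc$ be the $\ell$-adic cyclotomic character, and put $\Q_{\infty} \coloneqq \Q(\mu_{\ell^{\infty}})$. Constants implied by $O$, $\ll$ and $\asymp$ are effective and depend only on $\ell$.

\subsection{Gonality and rational torsion}
By Abramovich \cite{Abramovich}, the modular curve attached to a congruence subgroup of index $I$ in $\PSL_2(\Z)$ has complex gonality at least $\frac{7}{800}I$.

If $q \nmid 2N$ is prime, then $T_q - q - 1$ kills the torsion subgroup of $J_0(N)(\Q)$. Indeed this subgroup injects into $J_0(N)(\F_q)$, on which $T_q = q+1$ by the Eichler-Shimura relation.

\subsection{The isogeny tree}
Let $E_{/\overline{\Q}}$ be an elliptic curve without CM. Consider the graph $\mathcal{T}$ whose vertices are the $j$-invariants of the curves $\ell$-power isogenous to $E$ and whose edges are the $\ell$-isogenies. Since $\operatorname{End} E = \Z$, this is the Bruhat-Tits tree of $V_{\ell}E$. By a \textbf{path} we mean a finite oriented path without backtracking. A path $\gamma$ of length $n$ determines a point of $X_0(\ell^n)(\overline{\Q})$. A cyclic isogeny between two given non-CM curves is unique up to sign, so the residue field $\Q(\gamma)$ of this point is generated by the vertices of $\gamma$. We put
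\[ d(\gamma) \coloneqq [\Q(\gamma):\Q], \qquad r(\gamma) \coloneqq d(\gamma)/\ell^n. \]
The \textbf{interior} $\gamma^{\circ}$ is obtained from $\gamma$ by deleting both end vertices.

Let $\g_{\mathcal{T}} \subset \g_{\Q}$ be the group of automorphisms that carry one vertex of $\mathcal{T}$, and hence every vertex, to a vertex of $\mathcal{T}$. Composing $\sigma \in \g_{\mathcal{T}}$ with an $\ell$-power isogeny $\sigma E \ra E$ shows that $\g_{\mathcal{T}}$ acts on $\mathcal{T}$ through $\PGL(V_{\ell}E)$. Its orbits are finite, so it fixes a vertex or the midpoint of an edge. We choose such a fixed point $o$, and define the \textbf{center} of a path to be its point nearest to $o$. If an element of $\g_{\mathcal{T}}$ reverses a path of positive length, then the center of that path is its midpoint. This midpoint is then also the center of every longer path containing the given one.

\subsection{Logarithms}
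For $g \in 1 + \ell^2 M_2(\Z_{\ell})$, the Cayley-Hamilton theorem gives
\begin{equation}
\label{LOGEQ}
\log g = x + yg \quad \text{for some } x \in \Z_{\ell}, \ y \in \Z_{\ell}^{\times}.
\end{equation}
Every closed subgroup $G \subset \GL_2(\Z_{\ell})$ has a uniform subgroup $U \subset 1 + \ell^2 M_2(\Z_{\ell})$ of index $O(1)$ \cite[Thm. 3.10, Thm. 4.5]{DDMS}. The set $\log U$ is a $\Z_{\ell}$-module closed under the matrix bracket, and $\log$ carries Haar measure to Haar measure. The same holds for $U \cap \SL_2(\Z_{\ell})$, which is again uniform and corresponds to the trace zero part of $\log U$ \cite[Ch. 4, Ch. 7]{DDMS}. In particular, the index of an open subgroup whose logarithm is a submodule may be computed additively.

\subsection{Open images over $\Q_{\infty}$}
The next lemma follows the argument of \cite{CT}, with a theorem of Kato in place of the Mordell-Weil theorem.

\begin{lemma}
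\label{OPEN}
For each $D \in \Z^+$ there is an open subgroup of $\SL_2(\Z_{\ell})$ that is contained in the image of the $\ell$-adic representation of every non-CM elliptic curve $E_{/\Q(j(E))}$ with $[\Q_{\infty}(j(E)):\Q_{\infty}] \leq D$.
\end{lemma}
\begin{proof}
Let $H \subset \SL_2(\Z_{\ell})$ be generated by $-1$ and the image of $\Gal(\overline{\Q}/\Q_{\infty}(j(E)))$ in a symplectic basis. It is open by Serre's theorem \cite{Serre}. As $\SL_2(\Z_{\ell})$ has finitely many open subgroups of each index, it suffices to bound the index of $H$.

Suppose this index exceeds $I \coloneqq 1600D/7$. Replacing $H$ by the preimage of its reduction modulo a suitable $\ell^m$, we obtain one of the finitely many open subgroups $H'$ with index in $(I,\ell^3 I]$. The corresponding quotient $X$ of $X(\ell^m,\ell^m)_{/\Q_{\infty}}$ has gonality greater than $2D$, and $E$ induces a point of $X$ of degree at most $D$ over $\Q_{\infty}$. Over $\Q_{\infty}$, the Jacobian $J$ of $X$ is isogenous to an abelian subvariety of $J_1(\ell^{2m})$. Hence $J(\Q_{\infty})$ is finitely generated \cite[Thm. 14.4]{Kato}.

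For $e \leq D$, the gonality bound implies that the $e$th symmetric power of $X$ injects into $J$, with image containing no translate of a nonzero abelian subvariety \cite{Frey}. By Faltings \cite{Faltings}, this image meets $J(\Q_{\infty})$ in a finite set. So $j(E)$ lies in a finite set, and for each member of that set $H$ has finite index.
\end{proof}

\section{Newforms of $\ell$-power level}
\noindent
In this section we prove Theorem \ref{RANK}. Let $L$ be the completion of the coefficient field of $f$ at a prime above $\ell$. Let $V$ be the corresponding two-dimensional $L$-linear summand of $V_{\ell}A_f$; it is absolutely irreducible with determinant $\cyc$. For a finite set $S$ of primes, let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S \cup \{\infty\}$. By Kummer theory it is enough to show that the Bloch-Kato Selmer group $H^1_f(\Q,V) \subset H^1(G_{\{\ell\}},V)$ is zero.

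We use Poitou-Tate duality and the Euler characteristic formulas \cite{NSW}. In particular, if $W$ is an $L$-representation of $G_S$ with $\ell \in S$ and $W^{G_S} = 0$, then
\begin{equation}
\label{EULER}
\dim H^1(G_S,W) - \dim H^2(G_S,W) = \dim W^-,
\end{equation}
where $W^-$ is the $(-1)$-eigenspace of complex conjugation.

\subsection{Odd $\ell$}
We claim that $H^2(G_{\{\ell\}},W) = 0$ for each constituent $W$, over $\overline{\F}_{\ell}$, of the reduction of $V$.

If $\dim W = 1$, then $W$ is a power of the mod $\ell$ cyclotomic character $\omega$. The field $\Q(\zeta_{\ell})$ has class number prime to $\ell$ and a single prime above $\ell$. Hence $H^2(\Z[\zeta_{\ell},1/\ell],\mu_{\ell}) = 0$, and the claim follows by restriction.

If $\dim W = 2$, then a twist of $W$ by a power of $\omega$ comes from a level one cusp form of weight at most $\ell + 1$ \cite{Khare}, \cite[Thm. 3.4]{Edixhoven}. So $\ell = 11$, and the form is the discriminant form, whose mod $11$ representation is $X_0(11)[11]$. Since $\det W = \omega$, we have $W \cong A[11] \otimes \overline{\F}_{11}$, where $A$ is $X_0(11)$ or its quadratic twist by $-11$ (isogeny class 121d).

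In both cases $A(\Q_{11})[11] = 0$. The first curve is a Tate curve whose parameter has valuation $5$, and for the second the local constituents are $\omega^5$ and $\omega^6$. By local and global duality, $H^2(G_{\{11\}},A[11])$ is therefore dual to the group of classes in $H^1(G_{\{11\}},A[11])$ that are trivial at $11$. This group lies in the $11$-Selmer group of $A$. The latter vanishes, because both curves have rank $0$ and trivial Shafarevich-Tate group; see \cite{Cremona}, together with the verification of the Birch and Swinnerton-Dyer formula at small conductor in \cite{CreutzMiller}, \cite{LW}. This proves the claim.

By d\'evissage $H^2(G_{\{\ell\}},V) = 0$, so (\ref{EULER}) gives $\dim H^1_f(\Q,V) \leq 1$. A theorem of Nekov\'a\v{r} \cite[Thm. B]{Nekovar} states that for a weight $2$ newform with trivial character and any prime of odd residue characteristic,
\[ \dim H^1_f(\Q,V) \equiv \operatorname{ord}_{s=1} L(f,s) \pmod{2}. \]
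Since the root number is $+1$, we get $H^1_f(\Q,V) = 0$.

\subsection{The case $\ell = 2$}
In place of a parity theorem we deform $V$ to a reducible representation. The idea of following isotropic subspaces through a family is familiar from work on parity; compare \cite{BKNO}.

Because the root number is $+1$, there is a fundamental discriminant $d > 1$ with $d \equiv 1 \pmod{8}$ and $L(f \otimes \chi_d,1) \neq 0$ \cite{FH}. By \cite[Thm. 14.2]{Kato} we have
\begin{equation}
\label{KATOEQ}
H^1_f(\Q,V \otimes \chi_d) = 0.
\end{equation}
The character $\chi_d$ is trivial at $2$ and at $\infty$. Let $\theta \in \{1,\chi_d\}$, and let $W$ be a representation of $G_{\{2\}}$. We abbreviate $H^i(G_S,W \otimes \theta)$ to $H^i(W\theta)$, where $S$ consists of $2$ and the primes at which $\theta$ ramifies. At a prime $q \mid d$, inertia acts on $W \otimes \chi_d$ through a nontrivial quadratic character. So the local cohomology at $q$ vanishes if $W$ is an $L$-vector space, and the local $H^1$ is killed by $2$ if $W$ is a torsion-free compact $\Z_2$-module.
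\\ \\
Step 1: We construct a second representation and a family joining it to $V$. The weak Leopoldt conjecture holds for cyclotomic $\Z_2$-extensions \cite[\S 10.3]{NSW}; that is, the second Iwasawa cohomology group is a torsion module. Hence $H^2(L(k)\theta) = 0$ for all but finitely many $k \in \Z$. Fix $k \geq 2$ such that this holds for both $k$ and $1-k$ and for both $\theta$.

By Tate \cite{Tate}, the action on $V$ factors through the maximal pro-$2$ quotient $\mathcal{G}$ of $G_{\{2\}}$. By Markshaitis \cite{Markshaitis}, $\mathcal{G}$ has the pro-$2$ presentation $\langle \iota, g \mid \iota^2 = 1 \rangle$, with $\iota$ a complex conjugation. Let $s_0,t_0$ be the traces of $g$ and $\iota g$ on $V$, and let $s_1,t_1$ be their traces on $L(k) \oplus L(1-k)$. All four are divisible by a uniformizer $\varpi$ of $L$. In $R \coloneqq \OO_L[[u]]$ put $s \coloneqq s_0 + (s_1-s_0)u/\varpi$ and $t \coloneqq t_0 + (t_1-t_0)u/\varpi$. The assignment
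\[ g \mapsto \begin{pmatrix} 0 & -\cyc(g) \\ 1 & s \end{pmatrix}, \qquad \iota \mapsto \begin{pmatrix} 1 & 0 \\ -(s+t)/\cyc(g) & -1 \end{pmatrix} \]
sends $\iota$ to an involution, and modulo the maximal ideal these matrices generate a group of order $2$. It therefore defines a continuous action of $\mathcal{G}$ on $T \coloneqq R^2$, with determinant $\cyc$, $\tr g = s$ and $\tr \iota g = t$.

Put $\pp_0 \coloneqq (u)$, $\pp_1 \coloneqq (u - \varpi)$ and $V_i \coloneqq (T/\pp_i T) \otimes L$. The character of a two-dimensional representation of $\mathcal{G}$ is determined by its determinant and the traces of $\iota$, $g$ and $\iota g$. So $V_0 \cong V$, and $V_1$ has constituents $L(k)$ and $L(1-k)$.
\\ \\
Step 2: We show that each $H^1(V_i\theta)$ is a line that injects into the plane $H^1(\Q_2,V_i)$. We have $H^0(\Q_2,V_i) = 0$; for $i = 0$ this is because $A_f(\Q_2)$ has finite torsion. By duality $H^2(\Q_2,V_i) = 0$, and so $\dim H^1(\Q_2,V_i) = 2$.

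Moreover $H^2(V_i\theta) = 0$ in all four cases. For $i = 1$ this follows from the choice of $k$. For $V_0\chi_d$ it follows from (\ref{KATOEQ}) and Poitou-Tate duality. For $V_0$ it follows from $H^2(\Z[\sqrt{-1},1/2],\F_2) = 0$ by d\'evissage and restriction. Now (\ref{EULER}) gives the dimension, and duality gives the injectivity.
\\ \\
Step 3: We lift these lines to the family. Multiplication by a generator of $\pp_i$ gives a long exact sequence of finitely generated $R$-modules. Together with Step 2 and Nakayama's lemma, it shows that $H^2(T\theta)_{\pp_i} = 0$ and that $H^1(T\theta)_{\pp_i} \ra H^1(V_i\theta)$ is onto. A group is not the union of two proper subgroups, so for each $\theta$ some class in $H^1(T\theta)$ has nonzero image at both $\pp_0$ and $\pp_1$. Let $z,z' \in \mathcal{H} \coloneqq H^1(\Q_2,T)$ be the restrictions of these classes for $\theta = 1$ and $\theta = \chi_d$ respectively.

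The cup product and the determinant give a symmetric pairing
\[ \langle \ , \ \rangle: \mathcal{H} \times \mathcal{H} \ra H^2(\Q_2,R(1)) = R, \]
which specializes to the nondegenerate Tate pairing on each $H^1(\Q_2,V_i)$. Apply global reciprocity to the cup square of each global class. The terms away from $2$ are killed by $2$ and $R$ is torsion-free, so $\langle z,z \rangle = \langle z',z' \rangle = 0$.
\\ \\
Step 4: We show that $z$ and $z'$ span the same line in $H^1(\Q_2,V_1)$. Write $0 \ra W' \ra V_1 \ra W'' \ra 0$ with $W'$ and $W''$ one-dimensional. The plane $H^1(\Q_2,V_1)$ has exactly two isotropic lines, one of which is $H^1(\Q_2,W')$.

If $W'$ is odd, then $H^1(W'\theta) = H^1(V_1\theta)$ by (\ref{EULER}), so both classes span $H^1(\Q_2,W')$. If $W'$ is even, then $H^1(V_1\theta) \cong H^1(W''\theta)$. This group injects into $H^1(\Q_2,W'')$ by duality, since $H^2(W'\theta) = 0$. So in this case both classes span the other isotropic line.
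\\ \\
Step 5: Since $H^0(\Q_2,V_1) = H^2(\Q_2,V_1) = 0$, the module $\mathcal{H}_{\pp_1}$ is free of rank $2$ over the discrete valuation ring $R_{\pp_1}$, and the pairing on it is perfect. As $2$ is a unit in $R_{\pp_1}$, we may complete $z$ to a basis $z,y$ with $\langle y,y \rangle = 0$ and $\langle z,y \rangle = 1$. Write $z' = az + by$. Then $a$ is a unit by Step 4, and $2ab = \langle z',z' \rangle = 0$. Thus $\langle z,z' \rangle = b = 0$ in $R$.

Specializing at $\pp_0$, we find that $H^1(V)$ and $H^1(V\chi_d)$ have the same image in $H^1(\Q_2,V)$. By (\ref{KATOEQ}) this line meets $H^1_f(\Q_2,V)$ trivially. Hence $H^1_f(\Q,V) = 0$, which completes the proof of Theorem \ref{RANK}.

\section{Isogenies of low degree}
\noindent
In this section and the next we assume $\ell \leq 11$. We use the notation of \S 2.2 and put $c_0 \coloneqq 1/(6000\ell^2)$. A path with $r(\gamma) < c_0$ has length at least $3$, since $d(\gamma) \geq 1$.

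\begin{prop}
\label{KEY}
Let $\gamma$ be a path with $r(\gamma) < c_0$. Then at least one of the following holds.
\begin{enumerate}
\item Deleting one of the two end vertices of $\gamma$ gives a path $\gamma'$ with $d(\gamma) = \ell \cdot d(\gamma')$.
\item Some element of $\g_{\mathcal{T}}$ reverses $\gamma^{\circ}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $n$ be the length of $\gamma$, and let $D$ be the divisor on $X_0(\ell^n)$ formed by the $d(\gamma)$ Galois conjugates of $\gamma$. Let $\pi_1,\pi_2: X_0(\ell^n) \ra X_0(\ell^{n-1})$ be the degree $\ell$ maps that delete the first and the last vertex, and put $A_i \coloneqq \pi_i^*\pi_{i*}$. Then $A_1$ sends a non-CM point to the sum of the $\ell$ paths that agree with it except possibly in the first vertex, and $A_2$ does the same for the last vertex. As $n \geq 3$, these operators commute. So
\[ D' \coloneqq (\ell - A_1)(\ell - A_2)D \]
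is a rational divisor of degree $0$ killed by $\pi_{1*}$ and $\pi_{2*}$. A nonzero multiple of its class thus lies in the new subvariety of $J_0(\ell^n)$.

The Fricke involution $w$ reverses paths, and it acts on each new factor $A_f$ by the negative of the root number. By Theorem \ref{RANK}, the class of $(1-w)D'$ is torsion. Choose $q \in \{3,5\} \setminus \{\ell\}$. By \S 2.1, the divisor
\[ D'' \coloneqq (T_q - q - 1)(1-w)D' \]
is principal. The absolute values of its coefficients sum to at most $12 \cdot 2 \cdot (2\ell)^2 d(\gamma)$. So it is the divisor of a function of degree at most $48\ell^2 d(\gamma) < \frac{7}{800}\ell^n$. This is less than the gonality of $X_0(\ell^n)$, and hence $D'' = 0$.

The correspondence $T_q$ makes the non-CM points of $X_0(\ell^n)(\overline{\Q})$ into a $(q+1)$-regular graph with infinite components. The equation $D'' = 0$ says that $(1-w)D'$ is a finitely supported harmonic function on this graph. By the maximum principle, $D' = wD'$.

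The paths with interior $\gamma^{\circ}$ form a product $S_1 \times S_2$ of two sets of size $\ell$, indexed by their end vertices. This set is preserved by $A_1$ and $A_2$. The restriction of $D$ to it is the indicator function of a subset $\Omega$ containing $\gamma$.
\\
Case 1: Suppose $D'$ vanishes on $S_1 \times S_2$. Then the indicator function of $\Omega$ has the form $\phi_1(s_1) + \phi_2(s_2)$. It takes at most two values, so one of the $\phi_i$ is constant. Thus all $\ell$ points in the fiber of $\pi_i$ through $\gamma$ are conjugate to $\gamma$, which is a).
\\
Case 2: Suppose $D'$ does not vanish on $S_1 \times S_2$. Then neither does $wD'$, so the interior of some conjugate of $\gamma$ is the reverse of $\gamma^{\circ}$. This is b).
\end{proof}

\begin{cor}
\label{SYM}
If $r(\gamma) < c_0$, then $\gamma$ has a subpath $\gamma^*$ with $r(\gamma^*) = r(\gamma)$ whose interior is reversed by an element of $\g_{\mathcal{T}}$. The midpoint of $\gamma^*$ is the center of $\gamma$.
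\end{cor}
\begin{proof}
Take a shortest subpath $\gamma^*$ with $r(\gamma^*) = r(\gamma)$. It cannot satisfy Proposition \ref{KEY}a), so it satisfies b). The last assertion follows from \S 2.2.
\end{proof}

\section{Degrees of non-CM points on $X(M,N)_{/\Q}$}

\subsection{Coordinates}
Let $M = \ell^a$ divide $N = \ell^b$, and put $n \coloneqq a+b$. Let $x$ be a non-CM point of $X(M,N)_{/\Q}$ with residue field $F$. It is induced by a triple $(E,P,C)$ defined over $F$ \cite[Prop. VI.3.2]{DR}. Its image on $X_0(MN)$ is the path $\gamma$ that runs from $E/\langle P \rangle$ through $E$ to $E/C$. In \S 5.1--5.3 we assume that $r(\gamma) < c_0$.

Let $m$ be the center of $\gamma$; by Corollary \ref{SYM} it is not an end vertex. Choose a vertex $v$ of $\gamma$ within distance $\frac{1}{2}$ of $m$, and an elliptic curve $E_v$ over $\Q(v)$ with $j$-invariant $v$. Put $d_0 \coloneqq [\Q(v):\Q]$. Let $\rho$ be the $\ell$-adic representation of $E_v$, with image $G$. Take $U \subset G$ as in \S 2.3 and put $\LL \coloneqq \log U$. Fix a positive multiple $e = O(1)$ of $2\varphi(\ell^2)$ such that $g^e \in U$ for all $g \in G$.

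A basis of $T_{\ell}E_v$ identifies the vertices of $\mathcal{T}$ with the balls $[z,k] \coloneqq z + \ell^k\Z_{\ell}$ in $\Q_{\ell}$, with $v = [0,0]$. For $z \in \Z_{\ell}$ and $i,i' \geq 0$, let $\gamma_z(i,i')$ be the path with vertices $[z,k]$ for $-i \leq k \leq i'$. We choose the basis so that $\gamma$ has the form $\gamma_0(i,i')$, up to orientation. Then $m$ sits at $k = \epsilon/2$ for some $\epsilon \in \{-1,0,1\}$.

For a matrix $Y$, let $b_Y$ be its upper right entry, $c_Y$ its lower left entry, and $h_Y$ its upper left entry minus its lower right entry. Put
\[ q_Y(z) \coloneqq b_Y + h_Y z - c_Y z^2, \qquad \Lambda_z \coloneqq \{ (c_Y,q_Y(z)) \mid Y \in \LL \} \subset \Z_{\ell}^2. \]
An element $g \in \GL_2(\Z_{\ell})$ fixes $\gamma_z(i,i')$ iff $\ell^i \mid c_g$ and $\ell^{i'} \mid q_g(z)$. For $g \in U$, equation (\ref{LOGEQ}) shows that we may replace $g$ by $\log g$ in these conditions. Hence \S 2.3 gives
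\begin{equation}
\label{RATIO}
r(\gamma_z(i,i')) \asymp \frac{d_0}{[\Z_{\ell}^2 : \Lambda_z + (\ell^i\Z_{\ell} \times \ell^{i'}\Z_{\ell})]}.
\end{equation}
Since $G$ is open, $\Lambda_z$ has finite index, say $\ell^{\kappa(z)}$. We put
\[ \kappa \coloneqq \kappa(0), \qquad t \coloneqq \kappa - \log_{\ell} d_0, \qquad \alpha \coloneqq \min_{Y \in \LL} \ord(c_Y), \qquad \beta \coloneqq \min_{Y \in \LL} \ord(b_Y). \]
After interchanging the two basis vectors if necessary, we may assume $\alpha \geq \beta$. By (\ref{RATIO}),
\begin{equation}
\label{TEQ}
r(\gamma) \gg \ell^{-t}.
\end{equation}
We say that \textbf{$t$ is large} if it exceeds a suitable effective constant depending only on $\ell$.

\subsection{Moving one end of the path}
We first show that moving one end of $\gamma$ cannot increase $r$ by much. Corollary \ref{SYM} then applies to many paths, and so produces many Galois automorphisms.

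\begin{lemma}
\label{MOVE}
For all $z \in \Z_{\ell}$ we have $\kappa(z) \geq \kappa - 1 - \max(0,\alpha - \ord(z))$.
\end{lemma}
\begin{proof}
Let $\LL' \coloneqq \{Y \in \LL \mid c_Y = 0\}$. Then
\[ \kappa(z) = \alpha + \min_{Y \in \LL'} \ord(b_Y + h_Y z). \]
In particular $\ord(b_Y) \geq \kappa - \alpha$ for all $Y \in \LL'$. For $Y \in \LL'$ and $X \in \LL$, the matrix $[Y,X] + h_Y X$ lies in $\LL'$ and has upper right entry $2h_Yb_X - b_Yh_X$. Thus $\ord(2h_Yb_X) \geq \kappa - \alpha$. Choosing $X$ with $\ord(b_X) = \beta \leq \alpha$ gives $\ord(h_Y) \geq \kappa - 2\alpha - 1$, and the result follows.
\end{proof}

\begin{lemma}
\label{REV}
There is $t_1 = O(1)$ with the following property. If $z \in \ell^2\Z_{\ell}$ and $\kappa(z) \geq \log_{\ell} d_0 + t_1$, then some $\sigma_z \in \g_{\mathcal{T}}$ fixes $m$ and satisfies
\[ \sigma_z[z,k] = [z,\epsilon - k] \quad \text{for all } |k| \leq \max(\alpha,\kappa(z)/2) - O(1). \]
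\end{lemma}
\begin{proof}
Take $I \geq \max(2,\kappa(z))$. By (\ref{RATIO}) we have $r(\gamma_z(I,I)) \asymp d_0\ell^{-\kappa(z)}$, which is less than $c_0$ for a suitable $t_1$. This path agrees with $\gamma$ near $m$, so its center is $m$. Corollary \ref{SYM} gives a subpath $\gamma_z(i,i+\epsilon)$ with the same value of $r$ whose interior is reversed by some $\sigma_z \in \g_{\mathcal{T}}$.

By (\ref{RATIO}) again, $\Lambda_z$ has index $O(1)$ in $\Lambda_z + (\ell^i\Z_{\ell} \times \ell^{i+\epsilon}\Z_{\ell})$. So $\Lambda_z \supset \ell^{i+O(1)}\Z_{\ell}^2$. This yields both $\alpha \leq i + O(1)$ and $\kappa(z) \leq 2i + O(1)$.
\end{proof}

\begin{lemma}
\label{ALPHA}
If $t$ is large, then $\alpha = O(1)$.
\end{lemma}
\begin{proof}
Let $C_1 \geq 1$ be an integer bounding the term $O(1)$ in the range of $k$ in Lemma \ref{REV}. Suppose that $u > C_1$ is an integer with $\alpha \geq u+2$ and $t \geq t_1 + u + 1$. It suffices to show that $u = O(1)$.

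By Lemma \ref{MOVE}, Lemma \ref{REV} applies to every $z \in \ell^{\alpha - u}\Z_{\ell}$. Put $k \coloneqq \alpha - C_1$. Then $\sigma_z$ sends $[z,-k] = [0,-k]$ to $[z,k+\epsilon]$. As $z$ varies, we obtain at least $\ell^{u - C_1 - 1}$ vertices in the orbit of $[0,-k]$ under the stabilizer of $m$ in $\g_{\mathcal{T}}$.

On the other hand, a subgroup of index at most $2$ in this stabilizer fixes $v$, and so acts through $G$. Moreover $U$ fixes $[0,-k]$, because $k \leq \alpha$. The orbit therefore has size at most $2[G:U] = O(1)$.
\end{proof}

\begin{lemma}
\label{XLEM}
If $t$ is large, then there is $X \in \LL$ with $\tr X = 0$, $\ord(b_X) = O(1)$ and $\ord(c_X) = O(1)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{MOVE} and \ref{ALPHA}, we have $\kappa(z) \geq \kappa - O(1)$ for all $z \in \Z_{\ell}$. Since $\kappa \geq t$, Lemma \ref{REV} applies to every $z \in \ell^2\Z_{\ell}$ in the range $|k| \leq t/2 - O(1)$. An element of $\PGL_2(\Q_{\ell})$ that fixes $[0,k]$ for $|k| \leq R$ is represented by a matrix in $\GL_2(\Z_{\ell})$ that is diagonal modulo $\ell^R$. It follows that $\sigma_z$ acts on $\mathcal{T}$ as $s_zg_z$, where $g_z \equiv 1 \pmod{\ell^R}$ for some $R \geq t/2 - O(1)$ and
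\[ s_z = \begin{pmatrix} 1 & z \\ 0 & 1 \end{pmatrix} \begin{pmatrix} 0 & \lambda_z \\ 1 & 0 \end{pmatrix} \begin{pmatrix} 1 & -z \\ 0 & 1 \end{pmatrix} = \begin{pmatrix} z & \lambda_z - z^2 \\ 1 & -z \end{pmatrix}, \qquad \ord(\lambda_z) = \epsilon. \]
By the pigeonhole principle there are $z = \ell^k$ and $y = \ell^{k'}$, with $3 \leq k < k' \leq \ell^2 + 2$, such that $\lambda_y/\lambda_z \equiv 1 \pmod{\ell^2}$. Then
\[ A \coloneqq \frac{s_zs_y}{\lambda_z} = \frac{1}{\lambda_z} \begin{pmatrix} \lambda_z + zy - z^2 & z\lambda_y - y\lambda_z + zy(z-y) \\ y - z & \lambda_y + zy - y^2 \end{pmatrix} \]
satisfies $A \equiv 1 \pmod{\ell^2}$, $\ord(b_A) = k$ and $\ord(c_A) = k - \epsilon$.

The squares of $s_z$ and $s_y$ are scalar. So the commutator $\tau \coloneqq \sigma_z\sigma_y\sigma_z^{-1}\sigma_y^{-1}$ acts as $A^2g'$, with $g' \equiv 1 \pmod{\ell^{R - O(1)}}$. As $\tr A \equiv 2 \pmod{\ell^2}$ and $t$ is large, both off-diagonal entries of $A^2g'$ have valuation $O(1)$.

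Now $\tau$ fixes $v$, so $\rho(\tau)$ is defined and is a unit multiple of $A^2g'$. Being a commutator in $\g_{\Q}$, the element $\tau$ fixes all roots of unity, so $\det \rho(\tau) = 1$. By (\ref{LOGEQ}), we may take $X \coloneqq \log(\rho(\tau)^e)$.
\end{proof}

\subsection{The Weil pairing}
So far we have used only the isogeny $\gamma$. We now bring in the rational point $P$.

\begin{prop}
\label{WEIL}
If $t$ is large, then $[F:\Q] \gg MN \cdot [\Q_{\infty}(v):\Q_{\infty}]$.
\end{prop}
\begin{proof}
Write $\gamma = \gamma_0(i,i')$, so that $i + i' = n$. Put $i_0 \coloneqq \min(i,i')$; then $i_0 \leq n/2 \leq b$. Since $\g_F$ fixes $\gamma$, the group $\rho(\g_F)$ is diagonal modulo $\ell^{i_0}$.

Over $F$, the curve $E_v$ is a quadratic twist of the quotient of $E$ by a subgroup of $\langle P \rangle$ or of $C$. Consider the kernel of the cyclic isogeny from this quotient to $E/\langle P \rangle$. In the first case the image of $P$ generates this kernel, and in the second case it generates the subgroup of order $\ell^b$. Either way, the subgroup of order $\ell^{i_0}$ consists of $F$-rational points. So in every element of $\rho(\g_F)$, one of the diagonal entries is $\pm 1$ modulo $\ell^{i_0}$.

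Let $s \coloneqq \ord([F \cap \Q_{\infty}:\Q])$. The subgroup $\det \rho(\g_F)$ has index $[F \cap \Q_{\infty}:\Q]$ in $\Z_{\ell}^{\times}$. Hence there is $g \in \rho(\g_F)$ for which $Y \coloneqq \log(g^e) \in \LL$ has $\ord(\tr Y) \leq s + O(1)$. Modulo $\ell^{i_0}$, the matrix $Y$ is diagonal with one diagonal entry zero, so $h_Y \equiv \pm \tr Y$.

Take $X$ as in Lemma \ref{XLEM} and put $Z \coloneqq [Y,X]$. Both lie in the trace zero part of $\LL$, and
\[ c_Xb_Z - b_Xc_Z \equiv \pm 2b_Xc_X \tr Y \pmod{\ell^{i_0}}. \]
Let $J$ be the index in $\Z/\ell^i\Z \times \Z/\ell^{i'}\Z$ of the subgroup generated by $(c_X,b_X)$ and $(c_Z,b_Z)$. The first generator alone shows that $J \ll \ell^{i_0}$. If $i_0$ exceeds $s$ by a sufficiently large constant, then the displayed determinant shows that $J \ll \ell^s$. So $J \ll \ell^s$ in all cases.

By \S 2.3, the orbit of $\gamma$ under $U \cap \SL_2(\Z_{\ell})$ thus has size $\gg \ell^{n-s}$. Since $G \cap \SL_2(\Z_{\ell})$ is the image of $\Gal(\overline{\Q}/\Q_{\infty}(v))$, we get $[F\Q_{\infty}:\Q_{\infty}(v)] \gg \ell^{n-s}$. Therefore
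\[ [F:\Q] = [F \cap \Q_{\infty}:\Q] \, [F\Q_{\infty}:\Q_{\infty}] \gg \ell^s \cdot \ell^{n-s} \, [\Q_{\infty}(v):\Q_{\infty}]. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}a) and Theorem \ref{ISOG}}
Suppose that $r(\gamma) \geq c_0$, or that $r(\gamma) < c_0$ and $t$ is not large. Using (\ref{TEQ}) in the second case, we have $[F:\Q] \geq d(\gamma) \gg MN$, so both conclusions hold for $x$.

In the remaining case, Proposition \ref{WEIL} gives $[F:\Q] \gg MN$. This proves Theorem \ref{MAIN}a), with an effective constant. If moreover $[F:\Q] \leq BMN$, then the same proposition gives $[\Q_{\infty}(v):\Q_{\infty}] \ll B$. By Lemma \ref{OPEN}, the group $G$ contains an open subgroup of $\SL_2(\Z_{\ell})$ depending only on $\ell$ and $B$. So $\kappa$, and with it $t \leq \kappa$, is bounded in terms of $\ell$ and $B$. Theorem \ref{ISOG} now follows from (\ref{TEQ}). Its constant is not effective, because Lemma \ref{OPEN} rests on Faltings' theorem.

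\section{Degrees of CM points on $X(M,N)_{/K}$}
\noindent
In this section $\ell$ is an arbitrary prime. As in \cite[\S 4]{BCII}, let $\widetilde{T}(\OO,\ell^a,\ell^b)$ be the least size of an orbit of $(\OO/\ell^b\OO)^{\times}$ on pairs of independent points of orders $\ell^a$ and $\ell^b$ in $\OO/\ell^b\OO$. It is shown there that this number divides the size of every such orbit, and that for $N \geq 4$,
\begin{equation}
\label{BCEQ}
T(\OO,M,N) = \frac{1}{\#\OO^{\times}} \prod_{\ell \mid N} \widetilde{T}(\OO,\ell^{\ord(M)},\ell^{\ord(N)}).
\end{equation}

\begin{lemma}
\label{LOCAL}
Suppose $\left(\frac{\Delta}{\ell}\right) \neq 1$. Let $P \in \OO/\ell^b\OO$ have order $\ell^b$, and let $C \subset \OO/\ell^b\OO$ be cyclic of order $\ell^a$ with $C \cap \langle P \rangle = 0$. If $u \in (\OO/\ell^b\OO)^{\times}$ fixes $P$ and stabilizes $C$, then it fixes $C$ pointwise.
\end{lemma}
\begin{proof}
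If not, then $u - 1$ acts on $C$ as $\ell^k\mu$ with $k < a$ and $\mu$ an integer prime to $\ell$. The $\ell^a$-torsion of $\OO/\ell^b\OO$ is $\langle \ell^{b-a}P \rangle \oplus C$. So $u-1$ kills the $\ell^k$-torsion, and hence $u - 1 = \ell^ky$ for some $y \in \OO$. On the $\ell$-torsion, $y$ has eigenvalues $0$ and $\mu$. Thus $y$ is neither a unit nor nilpotent in $\OO/\ell\OO$. This is impossible, since that ring is local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CMTHM}]
Let $E$ be an $\OO$-CM elliptic curve. The group $\g_{K(\ff)}$ surjects onto $(\OO/N\OO)^{\times}/\OO^{\times}$, and $\OO^{\times}$ acts freely on the points of order $N \geq 4$ \cite[\S 2.3, \S 4.2]{BCII}. So the degrees over $K(\ff)$ of the points of $X(M,N)$ above $j(E)$ are the sizes of the $(\OO/N\OO)^{\times}$-orbits on pairs $(P,C)$, divided by $\#\OO^{\times}$.

Each orbit is the product of its $\ell$-primary parts, which may be chosen independently. Put $a \coloneqq \ord(M)$ and $b \coloneqq \ord(N)$.
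\\
$\bullet$ Suppose $\left(\frac{\Delta}{\ell}\right) \neq 1$. By Lemma \ref{LOCAL}, the local orbit sizes are the same as for pairs of points. So they are all multiples of $\widetilde{T}(\OO,\ell^a,\ell^b)$, and this value occurs.
\\
$\bullet$ Suppose $\left(\frac{\Delta}{\ell}\right) = 1$, and write $\ell\OO = \pp\overline{\pp}$. The scalars act freely, so every local orbit size is a multiple of $\varphi(\ell^b) = \widetilde{T}(\OO,1,\ell^b)$. This value occurs for $\langle P \rangle = E[\pp^b]$ and $C = E[\overline{\pp}^a]$.
\\
The theorem now follows from (\ref{BCEQ}), applied to $M' \mid N$.
\end{proof}

\section{Least degrees of noncuspidal points}

\subsection{Proof of Theorem \ref{MAIN}b)}
We may assume $c < 1/11$. Then $M > 11$ and $\varphi(N) > 6$. Let $x$ be a noncuspidal point whose residue field $F$ has degree at most $\varphi(N)$. Since $\varphi(N) < cMN$, part a) shows that $x$ is an $\OO$-CM point for some order $\OO$, say of discriminant $\Delta$ in the field $K$.

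Suppose $\left(\frac{\Delta}{\ell}\right) \neq 1$. Then Theorem \ref{CMTHM} and the formulas of \cite[Thm. 4.1]{BCII} give
\[ [F:\Q] \geq [FK:K(\ff)] \geq T(\OO,M,N) \geq M\varphi(N)/6 > \varphi(N), \]
a contradiction. So $\ell$ splits in $\OO$. If $F$ did not contain $K$, then \cite[Prop. 6.3]{BCII} would give $[F:\Q] \geq \varphi(N)^2/6 > \varphi(N)$. So $F \supset K(\ff)$.

For an order in which $\ell$ splits, Theorem \ref{CMTHM} shows that the least degree of a field containing $K(\ff)$ over which $X(M,N)$ has an $\OO$-CM point is
\[ [K(\ff):\Q] \cdot T(\OO,1,N) = \frac{2\,\#\Pic \OO}{\#\OO^{\times}} \, \varphi(N). \]
The coefficient of $\varphi(N)$ is $\frac{1}{3}$ for $\Delta = -3$, is $\frac{1}{2}$ for $\Delta = -4$, and is $1$ for
\[ \Delta \in \{-7,-8,-11,-12,-16,-19,-27,-28,-43,-67,-163\}. \]
For all other $\Delta$ it is at least $2$. Checking the condition $\left(\frac{\Delta}{\ell}\right) = 1$ for these thirteen discriminants gives the table.

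\subsection{Proof of Theorem \ref{QUOT}}
Fix an imaginary quadratic field in which every prime dividing $N_0\ell$ splits, and let $h$ be its class number. Then $X_0(MN)$ has a CM point of degree at most $2h$. Writing $\DD$ for $\DD(M,N)$, it follows that $X_H(M,N)$ has a CM point of degree at most $2h[\DD:H]$.

Suppose that $y \in X_H(M,N)$ is a non-CM point of degree at most $2h[\DD:H]$. Put $a \coloneqq \ord(M)$ and $B \coloneqq 2hN_0^2$. Lift $y$ to $X(M,N)_{/\Q(\zeta_M)}$ and project to $X(\ell^a,\ell^b)_{/\Q}$. This gives a non-CM point $x$ of degree at most $2h \cdot \#\DD \leq B\ell^{a+b}$. The image of $x$ on $X_0(\ell^{a+b})$ is also an image of $y$, so it has degree at most $B\ell^{a+b}/\#H$. Theorem \ref{ISOG} now gives $\#H \leq B/\delta$. Thus any $C(\ell,N_0) > B/\delta$ has the required property.

\end{document}
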